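\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsthm,amsmath}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{defn}[theorem]{\indent Definition}
\newtheorem{lemma}[theorem]{\indent Lemma}
\newtheorem{coro}[theorem]{\indent Corollary}
\newtheorem{proposition}[theorem]{\indent Proposition}
\numberwithin{equation}{section}

\title{Noether's Problem for $Sp_4(\F_3)$ and $GSp_4(\F_3)$\\ over the Rational Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $K$ be any field of characteristic zero and $G$ be the
group $Sp_4(\F_3)$ or $GSp_4(\F_3)$. If $G$ permutes $80$ variables as
it permutes the non-zero vectors of $\F_3^4$, then the fixed field is
rational (= purely transcendental) over $K$. In particular, Noether's
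problem over $\Q$ has an affirmative answer for both groups. An
application to Galois representations with prescribed multiplier and
prescribed local behaviour is included.
\end{abstract}

\section{Introduction}

Let $K$ be a field and $G$ be a finite group. Let $G$ act on the
rational function field $K(x_g:g\in G)$ by $h\cdot x_g=x_{hg}$, and
write $K(G)$ for the fixed field. Noether's problem asks whether $K(G)$
is rational over $K$. The original case is $K=\Q$. For perfect groups
with non-trivial centre, both answers occur.

\begin{theorem}[Serre {\cite[Sections 33--34]{GMS}}] \label{t1.1}
If $G=SL_2(\F_7)$ or $SL_2(\F_9)$, then $\Q(G)$ is not rational over
$\Q$.
\end{theorem}

\begin{theorem}[Plans \cite{Pl1,Pl2}] \label{t1.2}
If $G=GL_2(\F_3)$ or $SL_2(\F_5)$, then $\Q(G)$ is rational over $\Q$.
\end{theorem}

The alternating groups were settled very recently.

\begin{theorem}[Scavia, Tschinkel and Zhang \cite{STZ}] \label{t1.3}
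For any field $K$, the fixed field of the alternating group in
$K(x_1,\ldots,x_n)$ is rational over $K$.
\end{theorem}

It is asked in \cite{STZ} whether there are analogous constructions for
simple groups of Lie type. We consider the quasi-simple group
$Sp_4(\F_3)$ of order $51840$, and the group $GSp_4(\F_3)$ of symplectic
similitudes, which contains it with index $2$. The latter is a double
cover of the group of the $27$ lines on a cubic surface, and it is the
group through which Galois acts on the $3$-torsion of a principally
polarized abelian surface.

If $\mathrm{char}\,K=0$ and $\sqrt{-3}\in K$, the rationality of
$K(Sp_4(\F_3))$ is classical, because the product of $Sp_4(\F_3)$ with
the cyclic group of order $3$ is a reflection group of rank $4$ over
$\Q(\sqrt{-3})$ \cite{ST}. This argument does not apply over $\Q$, and
Theorem \ref{t1.1} shows that symplectic groups may fail there. As far
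as we know, the problem over $\Q$ was open for both groups. Our main
result is the following.

\begin{theorem} \label{t1.4}
Let $K$ be a field with $\mathrm{char}\,K=0$, and let $GSp_4(\F_3)$ act
on $E=K(x_v: v\in\F_3^4\setminus\{0\})$ by $g\cdot x_v=x_{gv}$. There are
algebraically independent elements $d,t_1,\ldots,t_{79}\in E$ such that
\[
E^{Sp_4(\F_3)}=K(d,t_1,\ldots,t_{79}),\qquad
E^{GSp_4(\F_3)}=K(d^2,t_1,\ldots,t_{79}).
\]
Moreover, $K(Sp_4(\F_3))$ and $K(GSp_4(\F_3))$ are rational over $K$.
\end{theorem}

We do not compute the invariants of these groups. Instead, we replace
each of them by a solvable subgroup, using the next theorem. By a double
cover we mean a central extension by $\{\pm1\}$.

\begin{theorem} \label{t1.5}
Let $W\subset GL(V)$ be the Weyl group of type $A_3$ or $E_6$ in its
reflection representation over $\Q$, and $C$ be the centralizer of the
longest element of $W$. Let $G$ be any double cover of $W$ and
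$H\subset G$ be the preimage of $C$. Denote by $G^+$ and $H^+$ the
kernels of $\det_V$ on $G$ and $H$. Let $S$ and $S'$ be representations
over $\Q$ of $G$ and $H$ respectively such that

{\rm (i)} $\dim S=\dim S'>0$, and

{\rm (ii)} the central element $-1$ acts on both as the scalar $-1$.

Then there is an isomorphism
$\Q(V\oplus S)^{G^+}\simeq\Q(V\oplus S')^{H^+}$ which carries
$\Q(V\oplus S)^{G}$ onto $\Q(V\oplus S')^{H}$.
\end{theorem}

The idea of producing new generators of a field of invariants from a
Calogero--Moser matrix with zero momenta is due to Scavia, Tschinkel and
Zhang \cite{STZ}, who use it for the symmetric group and its
discriminant. We work with Dunkl operators \cite{Du} on the group
algebra of $W$. Their symmetry with the coordinate operators is the
self-duality of the Calogero--Moser system \cite{KKS,EG}. The point we
add is that the change between the two eigenbases is a unitary element
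of the group algebra. Hence it identifies the associated quadratic
forms, and not only their discriminants. The passage from quadratic
forms to double covers goes back to Serre \cite{Se}, and was exploited
for alternating and symmetric groups by Mestre \cite{Me} and Plans
\cite{Pl2}.

We should point out the limits of the method. It depends on the
exceptional isomorphism $PGSp_4(\F_3)\simeq W(E_6)$, so it says nothing
about symplectic groups in general. It gives no reduction in types $E_7$
and $E_8$, where the longest element is central.

Section 2 collects the known results that we need. Theorem \ref{t1.5} is
proved in Section 3. In Section 4 we apply it twice, in types $A_3$ and
$E_6$, and so deduce Theorem \ref{t1.4} from a three-dimensional
computation for a group of order $16$. Section 5 treats Galois
representations with a given multiplier.

\medskip
Standing Notations. For a representation $N$ over $\Q$, we denote by
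$\Q(N)$ the field of rational functions on $N$ and by $P(N)$ the
projective space of $N$. If $N$ is a $\Q$-vector space and
$x\in N\otimes\C$, then $\Q(x)$ is the subfield of $\C$ generated by the
coordinates of $x$. We write $i=\sqrt{-1}$.

\section{Preliminaries}

The first two results are special cases of the theorems cited.

\begin{theorem}[{\cite[Theorem 1]{HK}}] \label{t2.1}
Let $G$ be a finite group, and let $S$ and $N$ be representations of $G$
over $\Q$ with $S$ faithful and $\dim N=r$. Then
$\Q(S\oplus N)=\Q(S)(z_1,\ldots,z_r)$ for some elements $z_j$ fixed by
$G$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.1]{AHK}}] \label{t2.2}
Let a finite group $G$ act on a rational function field $L(s)$ so that
$\sigma(L)=L$ and $\sigma(s)/s\in L$ for all $\sigma\in G$. Then
$L(s)^G=L^G(f)$ for some $f$ transcendental over $L$.
\end{theorem}

\begin{theorem}[{\cite[Chapters 4 and 5]{GS}}] \label{t2.3}
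Let $F$ be a field. The $F$-forms of the projective space of dimension
$r-1$ are classified by $H^1(F,PGL_r)$, and the connecting map
$H^1(F,PGL_r)\to\mathrm{Br}(F)$ is injective.
\end{theorem}

We also use the following facts about finite groups; see \cite{IY} for
(i) and \cite[page 26]{At} for (ii).

\begin{theorem} \label{t2.4}
{\rm (i)} For $W=W(A_3)$ and $W=W(E_6)$, both the abelianization and the
Schur multiplier of $W$ have order $2$. Hence $H^2(W,\{\pm1\})$ has
order $4$.

{\rm (ii)} There is an isomorphism $GSp_4(\F_3)/\{\pm1\}\simeq W(E_6)$,
under which $PSp_4(\F_3)$ corresponds to the kernel of the determinant.
The group $PSp_4(\F_3)$ has exactly two classes of involutions, of sizes
$45$ and $270$.
\end{theorem}

It is convenient to treat a group and a subgroup of index $2$ together.

\begin{defn} \label{d2.5}
Let $G$ be a finite group with a given subgroup $G^+$ of index $2$. A
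representation $N$ of $G$ over $\Q$ is called good if
$\Q(N)^{G^+}=\Q(d,t_1,\ldots,t_r)$, where $d,t_1,\ldots,t_r$ are
algebraically independent and the non-trivial element of $G/G^+$ acts by
$d\mapsto-d$, $t_j\mapsto t_j$.
\end{defn}

\begin{lemma} \label{l2.6}
Let $S,N_1,N_2$ be representations of $G$ over $\Q$, with $S$ faithful
and $\dim N_1\le\dim N_2$. If $S\oplus N_1$ is good, so is
$S\oplus N_2$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{t2.1} to both sums. It shows that $\Q(S\oplus N_2)$ is
$G$-isomorphic to the field obtained from $\Q(S\oplus N_1)$ by adjoining
$\dim N_2-\dim N_1$ variables fixed by $G$.
\end{proof}

\section{Proof of Theorem \ref{t1.5}}

Until the end of Proposition \ref{p3.3}, $R$ may be any simply laced
root system. It spans a $\Q$-vector space $V$ with a positive definite
form such that $(\alpha,\alpha)=2$ for all $\alpha\in R$. Thus the
reflection in $\alpha$ is $s_\alpha(b)=b-(b,\alpha)\alpha$. Fix a set
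$R^+$ of positive roots. Let $w_0$ be the longest element of the Weyl
group $W$, and $C$ be its centralizer.

Choose $x\in V\otimes\R$ whose coordinates are algebraically independent
over $\Q$. We identify $\Q(V)$ with $\Q(x)\subset\R$. Define
$F=\Q(x)^W$, let $\overline F$ be its algebraic closure in $\C$, and put
$\Gamma=\mathrm{Gal}(\overline F/F)$.

Give $A=\C[W]$ the Hermitian form $\langle\ ,\ \rangle$ for which $W$ is
an orthonormal basis. Elements of $W$ act on $A$ by left multiplication.
For $f\in A$, denote by $\bar f$ the element with complex conjugate
coefficients. Denote by $f\mapsto f^*$ the $\C$-linear extension of
$w\mapsto w^{-1}$. For $a\in V$, define operators on $A$ by
\[
X_a(w)=(a,wx)\,w\quad(w\in W),\qquad
Y_a=\sum_{\alpha\in R^+}(a,\alpha)\,X_\alpha^{-1}s_\alpha .
\]
Note that $X_\alpha$ is invertible, and that a summand of $Y_a$ does not
change when $\alpha$ is replaced by $-\alpha$. The following relations
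are well known \cite{Du,EG}; we include the short proof.

\begin{lemma} \label{l3.1}
Let $a,b\in V$ and $w\in W$. Then

{\rm (i)} $wX_aw^{-1}=X_{wa}$ and $wY_aw^{-1}=Y_{wa}$;

{\rm (ii)} $[X_b,Y_a]=\sum_{\alpha\in R^+}(a,\alpha)(b,\alpha)s_\alpha$;

{\rm (iii)} in the basis $W$, the operators $Y_a$ are commuting real
skew-symmetric matrices.
\end{lemma}

\begin{proof}
Part (i) follows from the definitions. Part (ii) follows from
$[X_b,s_\alpha]=(X_b-X_{s_\alpha b})s_\alpha=(b,\alpha)X_\alpha s_\alpha$.

The transpose of $X_\alpha^{-1}s_\alpha$ is
$s_\alpha X_\alpha^{-1}=-X_\alpha^{-1}s_\alpha$. Hence $Y_a$ is
skew-symmetric. By (i), $[s_\alpha,Y_b]=-(b,\alpha)Y_\alpha s_\alpha$.
Thus, for $c\in V$, the operator
\[
[[X_c,Y_a],Y_b]
=-\sum_{\alpha\in R^+}(a,\alpha)(b,\alpha)(c,\alpha)Y_\alpha s_\alpha
\]
is symmetric in $a$ and $b$. By the Jacobi identity, $[Y_a,Y_b]$ commutes
with every $X_c$. Since the vectors $wx$ are distinct, $[Y_a,Y_b]$ is a
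diagonal matrix. It is also skew-symmetric, so it is zero.
\end{proof}

\begin{lemma} \label{l3.2}
There exist $y,q\in V\otimes\R$ and $u\in A$ with the following
properties.

{\rm (i)} The stabilizer of $y$ in $W$ is trivial, $w_0y=-y$, and
$w_0q=q$.

{\rm (ii)} The elements $wu$ $(w\in W)$ form an orthonormal basis of $A$,
their sum is $e=\sum_{w\in W}w$, and $Y_a(wu)=i(a,wy)\,wu$.

{\rm (iii)} $uu^*=w_0$.

{\rm (iv)} For all $b\in V$ and $w\in W$,
\begin{equation} \label{eq3.1}
X_b(wu)=(b,wq)\,wu-i\sum_{\alpha\in R^+}
\frac{(b,\alpha)}{(\alpha,wy)}\,s_\alpha wu .
\end{equation}
\end{lemma}

\begin{proof}
Step 1. By Lemma \ref{l3.1}(iii), $A$ is the orthogonal sum of the spaces
\[
A_y=\{f\in A: Y_af=i(a,y)f\text{ for all }a\in V\},\qquad
y\in V\otimes\R .
\]
Let $e_y$ be the component of $e$ in $A_y$. Since $e$ is real and fixed
by $W$, we have $we_y=e_{wy}$ and $\overline{e_y}=e_{-y}$. Hence we may
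choose $y$ in the closed dominant chamber with $e_y\ne0$. Define
$u=e_y$.

\medskip
Step 2. The vector $u$ is an eigenvector of the skew-Hermitian operator
$Y_a$, so $\langle[X_a,Y_a]u,u\rangle=0$. If $(\alpha,y)\ne0$, then
$s_\alpha u$ is orthogonal to $u$. If $(\alpha,y)=0$, then
$s_\alpha u=u$. Thus Lemma \ref{l3.1}(ii) gives
\[
\sum_{\alpha\in R^+,\ (\alpha,y)=0}(a,\alpha)^2=0
\qquad\text{for all }a\in V.
\]
It follows that no root is orthogonal to $y$. So $y$ lies in the open
dominant chamber and has trivial stabilizer.

The $|W|$ vectors $wu=e_{wy}$ are therefore non-zero and pairwise
orthogonal. Hence they form a basis of $A$ and their sum is $e$. They
have the same length, which is $1$ because $\langle e,e\rangle=|W|$. This
proves (ii).

\medskip
Step 3. Since $e_{-y}=\bar u\ne0$, the vector $-y$ belongs to $Wy$. It
lies in the opposite chamber, so $-y=w_0y$ and $\bar u=w_0u$.

The coefficient of $1$ in $wu\bar u^*$ is $\langle wu,u\rangle$. By (ii)
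we get $u\bar u^*=1$. As $\bar u^*=u^*w_0$, we obtain (iii).

\medskip
Step 4. Define $q\in V\otimes\R$ by $(b,q)=\langle X_bu,u\rangle$. Then
$\langle X_b(wu),wu\rangle=(b,wq)$ by Lemma \ref{l3.1}(i). Since $X_b$ is
a real diagonal matrix and $w_0u=\bar u$, we find that $w_0q=q$. This
proves (i).

Write $X_b(wu)=\sum_{w'}m_{w'}\,w'u$. We know that $m_w=(b,wq)$. Applying
Lemma \ref{l3.1}(ii) to $wu$, we get
\[
\sum_{w'\in W}i(a,wy-w'y)\,m_{w'}\,w'u
=\sum_{\alpha\in R^+}(a,\alpha)(b,\alpha)\,s_\alpha wu
\]
for all $a\in V$. Note that $wy-w'y\ne0$ if $w'\ne w$, and that
$wy-s_\alpha wy=(\alpha,wy)\alpha$. Comparing coefficients gives
\eqref{eq3.1}.
\end{proof}

\begin{proposition} \label{p3.3}
Define $z=y+q$. Then the coordinates of $z$ are algebraically
independent over $\Q$, and
\[
\Q(z)^C=\Q(x)^W=F .
\]
Define surjective homomorphisms $g:\Gamma\to W$ and $c:\Gamma\to C$ by
$\sigma(x)=g_\sigma^{-1}x$ and $\sigma(z)=c_\sigma^{-1}z$. Then there is
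an element $m$ of the orthogonal group $O(V\otimes\overline F)$ such that
\begin{equation} \label{eq3.2}
c_\sigma=m\,g_\sigma\,\sigma(m)^{-1}\qquad\text{for all }\sigma\in\Gamma.
\end{equation}
\end{proposition}

\begin{proof}
Step 1. Powers of linear forms span the polynomial ring of $V$. Hence
$F$ is generated over $\Q$ by the elements
\[
\sum_{w\in W}(b,wx)^k=\mathrm{tr}(X_b^k),\qquad b\in V,\ k\ge1 .
\]
We have $y=(z-w_0z)/2$ and $q=(z+w_0z)/2$. Computing the traces by
\eqref{eq3.1}, we get $F\subset\Q(z)(i)$. Since $F$ and $z$ are real,
$F\subset\Q(z)$. Thus the coordinates of $z$ are algebraically
independent, and they lie in $\overline F$.

For $h\in C$, the substitution $z\mapsto hz$ replaces $(y,q)$ by
$(hy,hq)$. Its effect on the matrix in \eqref{eq3.1} is to permute rows
and columns simultaneously by $w\mapsto wh$. So it fixes the above
traces, and $F\subset\Q(z)^C$.

\medskip
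Step 2. The element $u$ belongs to $\overline F[W]$, being the component
of $e$ in a joint eigenspace of matrices over $\Q(x)$. Fix
$\sigma\in\Gamma$ and let it act on $\overline F[W]$ through the
coefficients. Define a semi-linear bijection $T$ of $\overline F[W]$ by
$T(f)=\sigma(f)g_\sigma^{-1}$. Since
\[
T(X_aw)=(a,wg_\sigma^{-1}x)\,wg_\sigma^{-1}=X_a(Tw),
\]
the map $T$ commutes with all $X_a$. It commutes with the left action of
$W$, hence also with all $Y_a$, and it fixes $e$. Therefore $T$ permutes
the components of $e$. We obtain $h\in W$ such that
\[
\sigma(u)=h^{-1}u\,g_\sigma,\qquad \sigma(iy)=i\,h^{-1}y .
\]
Apply $T$ to \eqref{eq3.1} with $w=1$ and compare the coefficients of
$h^{-1}u$. We get $\sigma(q)=h^{-1}q$.

Next apply $\sigma$ to the identity $w_0(iy)=-iy$. We get
$w_0h^{-1}y=-h^{-1}y=h^{-1}w_0y$. As $y$ has trivial stabilizer,
$h\in C$.

Put $\epsilon=1$ if $\sigma(i)=i$, and $\epsilon=w_0$ if $\sigma(i)=-i$.
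Then $\sigma(z)=\epsilon h^{-1}z$ with $\epsilon h^{-1}\in C$. It follows
that $\Gamma$ fixes every element of $\Q(z)^C$. With Step 1 this gives
$\Q(z)^C=F$. Moreover $c_\sigma=h\epsilon$.

\medskip
Step 3. Define
\[
t=\frac{1+w_0}{2}+i\,\frac{1-w_0}{2},\qquad v=tu .
\]
Then $t^*=t$, $t^2=w_0$, $\sigma(t)=\epsilon t$, and $t$ commutes with
$C$. By Lemma \ref{l3.2}(iii) and Step 2,
\[
vv^*=tw_0t=1,\qquad
\sigma(v)=\epsilon t\,h^{-1}u\,g_\sigma=c_\sigma^{-1}v\,g_\sigma .
\]
Let $m$ be the image of $v$ under
$\overline F[W]\to\mathrm{End}(V\otimes\overline F)$. This map is
$\Gamma$-equivariant and takes $v^*$ to the adjoint of $m$. Hence $m$ is
orthogonal and satisfies \eqref{eq3.2}.
\end{proof}

\begin{lemma} \label{l3.4}
Let $R$ be of type $A_3$ or $E_6$. Then $\det g_\sigma=\det c_\sigma$ for
all $\sigma\in\Gamma$, and $g^*\theta=c^*\theta$ in
$H^2(\Gamma,\{\pm1\})$ for every $\theta\in H^2(W,\{\pm1\})$.
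\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq3.2}, because $\det m=\pm1$. It
implies $g^*\theta_1=c^*\theta_1$, where $\theta_1$ is the pull-back by
$\det$ of the non-trivial class in $H^2(\{\pm1\},\{\pm1\})$.

Consider the Clifford algebra of $V\otimes\overline F$ defined by
$a^2=(a,a)/2$. Let $\mathrm{Pin}$ be the group generated by the vectors
with square $1$. Sending such a vector to the reflection in it gives a
$\Gamma$-equivariant surjection
$\mathrm{Pin}\to O(V\otimes\overline F)$ with kernel $\{\pm1\}$. The
preimage $\widetilde W$ of $W$ is generated by the roots, so all its
elements are fixed by $\Gamma$. Let $\theta_0$ be the class of the double
cover $\widetilde W$.

Choose a lift $\widetilde m\in\mathrm{Pin}$ of $m$. Choose lifts
$\widetilde g_\sigma\in\widetilde W$ of the $g_\sigma$ by means of a
set-theoretic section, so that
$\widetilde g_\sigma\widetilde g_\tau
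=\kappa(\sigma,\tau)\widetilde g_{\sigma\tau}$ for a cocycle $\kappa$
representing $g^*\theta_0$. Define
$\widetilde c_\sigma=\widetilde m\,\widetilde g_\sigma\,
\sigma(\widetilde m)^{-1}$. By \eqref{eq3.2} this is a lift of
$c_\sigma$, so it lies in $\widetilde W$. Hence
\[
\widetilde c_\sigma\widetilde c_\tau
=\widetilde c_\sigma\,\sigma(\widetilde c_\tau)
=\widetilde m\,\widetilde g_\sigma\widetilde g_\tau\,
\sigma\tau(\widetilde m)^{-1}
=\kappa(\sigma,\tau)\,\widetilde c_{\sigma\tau}.
\]
Thus $g^*\theta_0=c^*\theta_0$.

Finally, take orthogonal roots $\alpha$ and $\beta$. Then
$(\alpha\beta)^2=-1$ in $\widetilde W$, so $\theta_0$ is non-trivial on
$\langle s_\alpha s_\beta\rangle$. The class $\theta_1$ is trivial on this
subgroup and non-trivial on $\langle s_\alpha\rangle$. By Theorem
\ref{t2.4}(i), $\theta_0$ and $\theta_1$ generate $H^2(W,\{\pm1\})$.
\end{proof}

\begin{proof}[\indent Proof of Theorem \ref{t1.5}]
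Let $\theta\in H^2(W,\{\pm1\})$ be the class of $G$. The groups $W$ and
$C$ act on $P(S)$ and $P(S')$ respectively. Define
\[
L=\Q(V\times P(S))^W,\qquad L'=\Q(V\times P(S'))^C .
\]
Identify $\Q(V)$ with $\Q(x)$ in the first field, and with $\Q(z)$ in the
second. By Proposition \ref{p3.3}, both become extensions of $F$. They are
the function fields of the $F$-forms of $P(S)$ and $P(S')$ obtained by
twisting with $g$ and $c$.

By assumption (ii), the Brauer classes of these forms are the images of
$g^*\theta$ and $c^*\theta$. They coincide by Lemma \ref{l3.4}. The two
forms have the same dimension by assumption (i), so they are isomorphic
by Theorem \ref{t2.3}. Thus $L\simeq L'$ over $F$.

By Theorem \ref{t2.2}, $\Q(V\oplus S)^G=L(f)$ and
$\Q(V\oplus S')^H=L'(f')$ for transcendental elements $f$ and $f'$. Hence
these two fields are $F$-isomorphic.

By the first assertion of Lemma \ref{l3.4}, $\Q(x)^{G^+}$ and
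$\Q(z)^{H^+}$ are the same quadratic extension $F^+$ of $F$. We have
$\Q(V\oplus S)^{G^+}=L(f)\otimes_FF^+$ and
$\Q(V\oplus S')^{H^+}=L'(f')\otimes_FF^+$. Tensoring the above isomorphism
with $F^+$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{t1.4}}

Let $\mathbb H$ be the algebra of Hamilton quaternions over $\Q$, with
basis $1,\mathbf i,\mathbf j,\mathbf k$. The quaternion group $Q_8$ acts
on $\mathbb H$ by left multiplication. Let $\tau$ be the conjugation by
$\mathbf i+\mathbf j$. It interchanges $\mathbf i$ and $\mathbf j$, and
sends $\mathbf k$ to $-\mathbf k$. The group
$D=Q_8\rtimes\langle\tau\rangle\subset GL(\mathbb H)$ is semidihedral of
order $16$. We take $D^+=Q_8$. The rationality of the fixed field of
$Q_8$ goes back to Gr\"obner \cite{Gr}; we need to keep track of $\tau$
as well.

\begin{lemma} \label{l4.1}
The representation $\mathbb H$ of $D$ is good.
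\end{lemma}

\begin{proof}
Let $h$ be the generic quaternion and $n$ be its norm. Let
$\rho=(r_{jk})\in SO_3$ be the matrix of $p\mapsto hph^{-1}$ in the basis
$\mathbf i,\mathbf j,\mathbf k$. Since $P(\mathbb H)\dashrightarrow SO_3$
is birational, we have $\Q(\mathbb H)^{\{\pm1\}}=L(n)$ where
$L=\Q(r_{jk}:1\le j,k\le3)$. The element $n$ is fixed by $D$. The group
$Q_8/\{\pm1\}$ changes the signs of an even number of rows of $\rho$, and
\[
\tau:(r_{13},r_{23},r_{31},r_{32},r_{33})\mapsto
(-r_{23},-r_{13},-r_{32},-r_{31},r_{33}).
\]

Define
\[
s=\frac{r_{31}}{r_{33}},\qquad t=\frac{r_{32}}{r_{33}},\qquad
\lambda=\frac{r_{23}}{r_{13}r_{33}},\qquad
\mu=\frac{r_{13}}{r_{23}r_{33}} .
\]
These elements are fixed by $Q_8$, and they satisfy
\begin{equation} \label{eq4.1}
\lambda\mu=r_{33}^{-2}=1+s^2+t^2,\qquad
r_{13}^2(1+\lambda^2r_{33}^2)=1-r_{33}^2 .
\end{equation}
Thus $L_1=\Q(s,t,\lambda,r_{33},r_{13})$ has degree at most $4$ over
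$\Q(s,t,\lambda)$. The field $L_1$ contains the third column and the third
row of $\rho$, that is, the coordinates of $\rho(\mathbf k)$ and
$\rho^{-1}(\mathbf k)$. Hence the images under $\rho$ of $\mathbf k$, of
$\rho^{-1}(\mathbf k)$, and of their cross product are defined over $L_1$.
These three vectors form a basis, so $L_1=L$. We conclude that
$L^{Q_8}=\Q(s,t,\lambda)$. In particular, $s,t,\lambda$ are algebraically
independent. Note that $\tau:(s,t,\lambda,\mu)\mapsto(-t,-s,\mu,\lambda)$.

Define $\delta=\lambda+\mu-2$, which is non-zero, and
\[
y_1=(\lambda-\mu)/\delta,\qquad y_2=(s+t)/\delta,\qquad
y_3=(s-t)/\delta .
\]
The relation $\lambda\mu=1+s^2+t^2$ of \eqref{eq4.1} becomes
$\delta\,(y_1^2+2y_2^2+2y_3^2-1)=4$. Hence $L^{Q_8}=\Q(y_1,y_2,y_3)$ with
$\tau:(y_1,y_2,y_3)\mapsto(-y_1,-y_2,y_3)$. The generators $y_1$,
$y_2/y_1$, $y_3$, $n$ of $\Q(\mathbb H)^{Q_8}$ are as required.
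\end{proof}

Let $V_3$ be the reflection representation of $W(A_3)$, regarded as a
representation of $GL_2(\F_3)$ through $PGL_2(\F_3)\simeq S_4=W(A_3)$. Let
$M$ be the space of odd functions $\F_3^2\to\Q$. It is a faithful
$4$-dimensional representation of $GL_2(\F_3)$ on which $-1$ acts as $-1$.
Here the kernel of $\det_{V_3}$ is $GL_2(\F_3)^+=SL_2(\F_3)$.

\begin{lemma} \label{l4.2}
The representation $N=V_3\oplus M$ of $GL_2(\F_3)$ is good.
\end{lemma}

\begin{proof}
The longest element of $S_4$ is $(14)(23)$, and its centralizer has order
$8$. The preimage of this centralizer is a Sylow $2$-subgroup of
$GL_2(\F_3)$. It is semidihedral and meets $SL_2(\F_3)$ in its unique
quaternion subgroup. So we may identify it with $D$, compatibly with the
subgroups of index $2$. By Lemma \ref{l4.1} and Lemma \ref{l2.6}, the
representation $V_3\oplus\mathbb H$ of $D$ is good. Apply Theorem
\ref{t1.5} with $S=M$ and $S'=\mathbb H$.
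\end{proof}

\begin{proof}[\indent Proof of Theorem \ref{t1.4}]
Fixed fields of finite linear groups are compatible with extension of the
ground field. So we may assume that $K=\Q$. Put $G=GSp_4(\F_3)$ and
$W=W(E_6)$, and let $V$ be the reflection representation of $W$. By
Theorem \ref{t2.4}(ii), $G$ is a double cover of $W$ and
$G^+=Sp_4(\F_3)$.

\medskip
Step 1. We identify the subgroup $H$ of Theorem \ref{t1.5}.

There are $36$ positive roots, so $\det w_0=1$. The map $-w_0$ is the
diagram automorphism, and its centralizer in $W$ is the Weyl group of
type $F_4$. Thus $|C|=1152$ and $w_0$ has $45$ conjugates.

Write $\F_3^4$ as an orthogonal sum of two hyperbolic planes, and let
$j\in Sp_4(\F_3)$ act on them as $1$ and $-1$. The elements of $G$ which
conjugate $j$ to $\pm j$ form the group
\begin{equation} \label{eq4.2}
\{(B,B')\in GL_2(\F_3)\times GL_2(\F_3):\det B=\det B'\}
\rtimes\langle\pi\rangle ,
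\end{equation}
where $\pi$ interchanges the two planes. This group has order $2304$, so
the image of $j$ in $W$ also has $45$ conjugates. By Theorem
\ref{t2.4}(ii) it is conjugate to $w_0$. Hence we may assume that $H$ is
the group \eqref{eq4.2}. Then
$H^+=(SL_2(\F_3)\times SL_2(\F_3))\rtimes\langle\pi\rangle$.

\medskip
Step 2. Let $H$ act on $N\oplus N$, with $\pi$ interchanging the summands.
We claim that this representation is good.

By Lemma \ref{l4.2}, the fixed field of $SL_2(\F_3)\times SL_2(\F_3)$ in
$\Q(N\oplus N)$ is
\[
\Q(d,t_1,\ldots,t_6,d',t_1',\ldots,t_6').
\]
The element $\pi$ interchanges the primed and the unprimed variables. An
element $\iota=(B,B)$ with $\det B=-1$ changes the signs of $d$ and $d'$,
and fixes the other variables. Take the new generators
\[
d_1=d+d',\qquad d_2=d^2-d'^2,\qquad t_k+t_k',\qquad d_2(t_k-t_k')
\qquad(1\le k\le6).
\]
Then $\pi$ changes the sign of $d_2$ only, and $\iota$ changes the sign of
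$d_1$ only. Replacing $d_2$ by $d_2^2$, we get generators of
$\Q(N\oplus N)^{H^+}$ as in Definition \ref{d2.5}.

\medskip
Step 3. We have $N\oplus N=(M\oplus M)\oplus(V_3\oplus V_3)$, where
$M\oplus M$ is a faithful representation of $H$ and
$\dim(V_3\oplus V_3)=6=\dim V$. Let $S'$ be the direct sum of five copies
of $M\oplus M$. By Step 2 and Lemma \ref{l2.6}, the representation
$V\oplus S'$ of $H$ is good.

Let $S$ be the space of odd functions $\F_3^4\to\Q$. It is a faithful
representation of $G$. Both $S$ and $S'$ have dimension $40$, and $-1$
acts on both as $-1$. By Theorem \ref{t1.5}, the representation
$V\oplus S$ of $G$ is good.

\medskip
Step 4. The permutation representation on $\F_3^4\setminus\{0\}$ is the
direct sum of $S$ and the $40$-dimensional space of even functions. By
Step 3 and Lemma \ref{l2.6} it is good. This gives the elements
$d,t_1,\ldots,t_{79}$ of the theorem.

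Both $G$ and $G^+$ are transitive on $\F_3^4\setminus\{0\}$. So this
faithful permutation representation is a direct summand of the regular
representation of each of them. By Theorem \ref{t2.1}, $\Q(G)$ and
$\Q(G^+)$ are rational over $\Q$.
\end{proof}

\section{Applications}

Write $G=GSp_4(\F_3)$, and let $\nu:G\to\F_3^\times=\{\pm1\}$ be the
multiplier. Since Theorem \ref{t1.4} describes the action of
$G/Sp_4(\F_3)$, it also applies to all quadratic twists.

\begin{coro} \label{c5.1}
Let $K$ be a field with $\mathrm{char}\,K=0$, and let $a\in K$ be a
non-square. Let $G$ act on $E'=K(\sqrt a)(x_v:v\in\F_3^4\setminus\{0\})$
by $g\cdot x_v=x_{gv}$ and $g\cdot\sqrt a=\nu(g)\sqrt a$. Then $E'^{\,G}$
is rational over $K$.
\end{coro}

\begin{proof}
By Theorem \ref{t1.4}, the fixed field of $Sp_4(\F_3)$ is
$K(\sqrt a)(d,t_1,\ldots,t_{79})$. Hence
$E'^{\,G}=K(\sqrt a\,d,t_1,\ldots,t_{79})$.
\end{proof}

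The case $a=-3$ corresponds to the cyclotomic multiplier. It is the one
which arises from abelian surfaces, and it can be reached through the
reflection group mentioned in Section 1; compare \cite{CCR}. The next
result holds for every multiplier and has no restriction on the places.
Its deduction from rationality is the usual one; see \cite{Sa}. We write
$\Gamma_K$ for the absolute Galois group of a field $K$.

\begin{coro} \label{c5.2}
Let $K$ be a number field, $\chi:\Gamma_K\to\{\pm1\}$ be a continuous
character, and $\Sigma$ be a finite set of places of $K$. For each
$\mathfrak p\in\Sigma$, let
$\rho_{\mathfrak p}:\Gamma_{K_{\mathfrak p}}\to G$ be a continuous
homomorphism whose multiplier is the restriction of $\chi$. Then there is
a continuous homomorphism $\rho:\Gamma_K\to G$ such that

{\rm (i)} $\nu\circ\rho=\chi$ and the image of $\rho$ contains
$Sp_4(\F_3)$, and

{\rm (ii)} for each $\mathfrak p\in\Sigma$, the restriction of $\rho$ to
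$\Gamma_{K_{\mathfrak p}}$ is conjugate in $G$ to $\rho_{\mathfrak p}$.
\end{coro}

\begin{proof}
Let $Z$ be the $\{\pm1\}$-torsor over $K$ defined by $\chi$, on which $G$
acts through $\nu$. Let $U\subset\mathbb A^{80}_K$ be the set of points
with distinct coordinates $x_v$. Then $G$ acts freely on $Z\times U$, and
the quotient $X$ is smooth. It is $K$-rational, by Corollary \ref{c5.1} if
$\chi\ne1$ and by Theorem \ref{t1.4} if $\chi=1$.

For any extension $K'/K$, the fibre of $Z\times U\to X$ over a point of
$X(K')$ defines a homomorphism $\Gamma_{K'}\to G$ with multiplier $\chi$,
up to conjugacy. Every such homomorphism occurs. Indeed, by Hilbert's
Theorem 90, the corresponding twist of $Z\times U$ is the union of two
copies of a dense open subset of $\mathbb A^{80}_{K'}$, so it has a
$K'$-point.

The points of $X(K_{\mathfrak p})$ which give $\rho_{\mathfrak p}$
therefore form a non-empty set. This set is open, because the cover is
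\'etale. Apply Hilbert's irreducibility theorem with weak approximation
\cite{Ek} to the rational variety $X$ and a connected component of
$Z\times U$. We obtain a point of $X(K)$ which lies in all these open sets
and has connected fibre in that component. The associated homomorphism
satisfies (i) and (ii).
\end{proof}

\end{document}
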